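\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mA}{\mathcal A}
\newcommand{\mM}{\mathcal M}
\newcommand{\mW}{\mathcal W}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rep}{\operatorname{Re}}

\begin{document}

\title[The linearization principle for viscoelastic flows]{The linearization principle for steady viscoelastic flows with no-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a steady flow of a viscoelastic fluid with solvent viscosity, in a bounded domain with resting or rigidly sliding no-slip walls, is nonlinearly exponentially stable whenever its linearization is exponentially stable in $L^2$. The flow need not be small, parallel or symmetric. The result covers all Reynolds numbers, all dimensions and general differential constitutive laws. For the Oldroyd-B fluid between resting walls, it suffices that the spectrum lie in the open left half-plane. The main step is a nonlinear damping estimate in H\"older spaces of small exponent. Following an idea of Sroczinski and Zumbrun, we derive it from the dissipativity of frozen-coefficient problems, without using any energy structure of the equations.
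\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the time-asymptotic stability of steady solutions of
\begin{equation}\label{sys}
\begin{aligned}
Q_t+u\cdot\nabla Q&=g_0(Q)+g_1(Q)\nabla u,\\
R(u_t+u\cdot\nabla u)-\Delta u+\nabla\pi&=\dv\Sigma(Q)+f(x),\qquad \dv u=0,\qquad u|_{\partial\Omega}=u_b,
\end{aligned}
\end{equation}
in a bounded smooth domain $\Omega\subset\R^d$, $d\ge2$. Here $u$ is the velocity, $R\ge0$ is the Reynolds number, and $Q$ collects the internal variables that determine the elastic stress $\Sigma(Q)$. The basic example is the Oldroyd-B fluid, in which $Q$ is a positive definite matrix and
\begin{equation}\label{OB}
Q_t+u\cdot\nabla Q=\nabla u\,Q+Q\,\nabla u^T-\tau^{-1}(Q-I),\qquad \Sigma(Q)=\mu Q,\qquad \tau,\mu>0 .
\end{equation}
The Giesekus, Phan-Thien--Tanner, FENE-P and Johnson--Segalman models, and their multi-mode versions, also have the form \eqref{sys}.

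For Newtonian fluids, the spectrum of the linearized operator determines nonlinear stability, by classical theorems of Prodi, Yudovich and Sattinger \cite{Pr,Y,Sa}. Elastic instabilities are likewise predicted by spectral computations; see \cite{ZWZ} for a recent example. For \eqref{sys}, however, justifying this method is a long-standing problem \cite{R94,RT}. There are three obstacles. The linearized semigroup is not analytic, and for such semigroups the spectrum need not determine growth \cite{R94}. The transport nonlinearity loses a derivative, and smoother norms do not help, since stretching by the flow makes them grow. Finally, walls carry modes of arbitrarily short wavelength \cite{GL,WRR}.

We show that \emph{linear stability in $L^2$ implies nonlinear stability for steady flows of any size}, and that \emph{for the Oldroyd-B fluid between resting walls, spectral stability is enough}.

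\subsection{Main results}
Let $(\bar Q,\bar u)$ be a steady solution with $\bar Q\in C^{1,\beta}(\bar\Omega)$ for some $\beta>0$ and $\bar u\in C^2(\bar\Omega)$. Suppose that each wall is at rest or slides along itself by isometries, as a rotating circle or sphere does. Let $\mL$ be the linearized operator on $L^2\times L^2_\sigma$, and fix $p>4d$.

\begin{theo}\label{t1}
Suppose that $\|e^{t\mL}\|\le Ke^{-\gamma t}$ for some $K,\gamma>0$. Then for every sufficiently small $\alpha>0$ there are $\delta,C,\theta>0$ with the following property. For all regular data (Proposition \ref{local}) with
$$N_0:=\|Q_0-\bar Q\|_{C^\alpha}+\|u_0-\bar u\|_{W^{1,p}}\le\delta,$$
the solution of \eqref{sys} is global and
\begin{equation}\label{decay}
\|Q(t)-\bar Q\|_{C^\alpha}+\|u(t)-\bar u\|_{W^{1,p}}\le Ce^{-\theta t}N_0,\qquad t\ge0 .
\end{equation}
\end{theo}

By the Gearhart--Pr\"uss theorem \cite[Thm.~V.1.11]{EN}, the hypothesis says that the resolvent of $\mL$ exists and is bounded on $\{\Rep\lambda>0\}$. For \eqref{OB} the bound can be dropped.

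\begin{theo}\label{t2}
For the Oldroyd-B fluid with $u_b=0$, the conclusion of Theorem \ref{t1} holds whenever the spectrum of $\mL$ is contained in $\{\Rep\lambda<0\}$.
\end{theo}

Both results follow from Theorem \ref{main} in Section \ref{s5}. That theorem assumes two high-frequency conditions, one in the interior and one at the wall. Under them, the absence of eigenvalues with $\Rep\lambda\ge0$ implies \eqref{decay}. In the other direction, an eigenvalue with $\Rep\lambda>0$ and a H\"older continuous eigenfunction implies nonlinear instability in $L^2$.

\subsection{Discussion and open problems}
Earlier stability theorems with walls concern the rest state and small flows \cite{GS}, low Weissenberg numbers \cite{R95}, or parallel flows \cite{R93}. The closest work on general flows is that of Renardy \cite{R10a,R10b}. It treats periodic boundary conditions in Sobolev spaces and builds on Shvydkoy's description of the essential spectrum of advective equations \cite{Sh}. To our knowledge, no linearization principle for general steady flows was known in the presence of walls. Note also that we assume stability only in $L^2$. At a hyperbolic stagnation point the growth rate in $H^s$ increases linearly with $s$ (cf.\ \cite{Sh}), so stability in a smooth norm is a much stronger hypothesis.

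\subsubsection{Method of proof and relations to previous work}
A nonlinear damping estimate bounds a strong norm of the solution by a weak one, up to an exponentially decaying term. It allows a nonlinear iteration to close even though the linear estimates lose regularity. Such estimates usually come from symmetrizability and Kawashima-type energy identities. For small shock profiles of hyperbolic-hyperbolic systems, Sroczinski and Zumbrun \cite{SZ}, following a proposal in \cite{Z24}, obtained one from the dissipativity of the frozen Fourier symbol alone. We take this idea from them. It suits \eqref{sys}, whose linearization about a large flow has no evident coercive energy. Sup-norm damping estimates for one-dimensional relaxation systems were recently obtained by B\"arlin \cite{Ba}.

The paradifferential symmetrizer of \cite{SZ} works in $L^2$-based spaces and without boundaries, so we implement the idea differently. We freeze coefficients along trajectories, as in geometric optics \cite{V,Sh}. We work in $C^\alpha$ with $\alpha$ small, which controls $\nabla u$ while stretching costs only $O(\alpha)$ in the decay rate. The estimate is then reduced to Liouville theorems for the frozen problems by L.~Simon's scaling method \cite{Si}. Inertia is handled by splitting off the stationary Stokes response, as is done for compressible flow in \cite{Ho,SWZ}.

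The main new difficulty is to pass from decay of the frozen problems in $L^2$ to decay in $C^\alpha$. Their solution operators are long products of singular integrals, each distorted by a different, exponentially large, linear map. Estimating the factors one at a time would lose an exponential factor. Lemma \ref{mult} shows that the true loss is polynomial.

\subsubsection{Future directions}
Three restrictions remain. First, we need a positive solvent viscosity. Second, we need $\bar Q\in C^{1,\beta}$ so that the term $v\cdot\nabla\bar Q$ in the linearization is H\"older continuous. This excludes the singular stress strands that form at strong stagnation points \cite{TS}. Third, we do not treat inflow boundaries or walls that stretch. We also do not prove nonlinear instability when one of the high-frequency conditions fails.

\subsection{Plan of the paper}
Section \ref{s2} introduces the frozen problems and the dissipativity conditions. Section \ref{s3} states the basic high-frequency estimate, draws its linear consequences, and derives the conditions from linear or spectral stability. The estimate is proved in Section \ref{s4}. Section \ref{s5} contains the nonlinear damping estimate and the proofs of the theorems. Appendix \ref{sA} proves the multiplier lemma, and Appendix \ref{sB} treats the Oldroyd-B fluid.

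\section{Setting}\label{s2}

\subsection{Notation}
We write $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv F)_i=\sum_j\partial_jF_{ij}$, and $[\,\cdot\,]_\alpha$ denotes the H\"older seminorm. The spaces $L^r_\sigma$ and $W^{1,r}_{0,\sigma}$ are the usual spaces of solenoidal fields, $\mathbb P$ is the Helmholtz projection, and $A=-\mathbb P\Delta$ is the Stokes operator. Throughout, $p>4d$ and $0<\alpha\le\frac14$.

For a matrix field $F$, let $w=\mW F$ solve
\begin{equation}\label{stokes}
-\Delta w+\nabla\pi=\dv F,\qquad \dv w=0,\qquad w=0\ \text{ on the boundary},
\end{equation}
and put $\mK F=\nabla w$. We use the following standard facts \cite{Ga,GM,Gi,So}. For $1<r<\infty$, with $\pi$ of mean zero,
\begin{equation}\label{ell}
\|w\|_{C^{1,\alpha}}+\|\pi\|_{C^\alpha}\le C\|F\|_{C^\alpha},\qquad \|w\|_{W^{1,r}}\le C\|F\|_{L^r},\qquad \|A^{-1}\varphi\|_{W^{2,r}}\le C\|\varphi\|_{L^r}.
\end{equation}
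On $L^p_\sigma$, the operator $-A$ generates an analytic semigroup with maximal $L^p$ regularity, and
\begin{equation}\label{dom}
D(A^{1/2})=W^{1,p}_{0,\sigma},\qquad D(A^{3/4})\subset H^{3/2,p}\subset C^{1,1/4}(\bar\Omega).
\end{equation}

\subsection{Assumptions on the equations and the steady flow}
The functions $\Sigma,g_0,g_1$ are smooth on an open set $\mathcal O\subset\R^N$. We fix a steady solution and assume:
\begin{itemize}
\item[(S1)] $\bar Q\in C^{1,\beta}(\bar\Omega;\mathcal O)$ for some $\beta>0$, and $\bar u\in C^2(\bar\Omega)$.
\item[(S2)] $u_b$ is tangent to $\partial\Omega$, and the flow $\Phi_t$ of $\bar u$ acts on $\partial\Omega$ by isometries.
\end{itemize}
Put $\Lambda=\|\nabla\bar u\|_{L^\infty}$. We write $U=(q,v)=(Q-\bar Q,u-\bar u)$ and
$$H=L^2\times L^2_\sigma,\qquad X=C^\alpha(\bar\Omega)\times W^{1,p}_{0,\sigma}.$$
The embedding $X\subset H$ is compact. If $R=0$, the velocity is determined by $Q$. It is then omitted from $U$, $H$, $X$ and the data.

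We call the data \emph{regular} if $Q_0\in W^{1,p}$, $Q_0(\bar\Omega)\subset\mathcal O$, and $v_0\in W^{2-2/p,p}\cap W^{1,p}_{0,\sigma}$.

\begin{prop}\label{local}
Regular data give a unique local solution with $Q\in C([0,T];W^{1,p})$ and $u\in L^p(0,T;W^{2,p})\cap W^{1,p}(0,T;L^p)$. It continues as long as $Q$ stays in a compact subset of $\mathcal O$ and $\nabla u$ stays bounded.
\end{prop}

\begin{proof}
This is the standard argument, given for Oldroyd fluids in \cite{FGO}. For $u$ in a ball of the stated class with the right initial value, integrate the first equation along trajectories. The inequality
\begin{equation}\label{gradQ}
\tfrac{d}{dt}\|\nabla Q\|_{L^p}\le C(1+\|\nabla u\|_{L^\infty})\|\nabla Q\|_{L^p}+C\|\nabla^2u\|_{L^p}
\end{equation}
bounds $Q$ in $W^{1,p}$ for small $T$. The source of the Stokes system for $v$ is then $O(T^{1/p})$ in $L^p((0,T)\times\Omega)$. Maximal regularity, or \eqref{ell} if $R=0$, and Schauder's fixed point theorem give a solution. Uniqueness follows from the $L^2$ estimate for differences. Under the stated bounds, \eqref{gradQ}, maximal regularity and Gronwall's lemma keep the solution norm finite.
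\end{proof}

The linearized system is
\begin{equation}\label{lin}
\begin{aligned}
q_t+\bar u\cdot\nabla q&=A_0q+A_1\nabla v-v\cdot\nabla\bar Q,\\
R(v_t+\bar u\cdot\nabla v+v\cdot\nabla\bar u)-\Delta v+\nabla\pi&=\dv(Bq),\qquad \dv v=0,\qquad v|_{\partial\Omega}=0,
\end{aligned}
\end{equation}
where $A_0q=g_0'(\bar Q)q+(g_1'(\bar Q)q)\nabla\bar u$, $A_1=g_1(\bar Q)$ and $B=\Sigma'(\bar Q)$. Solving the two equations alternately is a contraction for short times. So, even with a source $h$ added to the first equation, there is a unique weak solution, and
\begin{equation}\label{energy}
\sup_{[0,T]}\|U\|_H^2+\int_0^T\|v\|_{H^1}^2\,dt\le C_T\Big(\|U(0)\|_H^2+\int_0^T\|h\|_{L^2}^2\,dt\Big).
\end{equation}
This defines a $C_0$-semigroup $S(t)=e^{t\mL}$ on $H$. Spaces are complexified in spectral statements.

\subsection{Frozen problems and dissipativity}
Fix $x\in\bar\Omega$ and put $G(t)=D\Phi_t(x)$, so that $\det G=1$. Let $\HH$ be $\R^d$ or, if $x\in\partial\Omega$, possibly the inner tangent half-space at $x$. On such domains we define $-\mK$ as the orthogonal projection of $L^2$ onto the gradients of solenoidal fields that vanish on the boundary. Compactly supported solenoidal fields are dense in this class \cite[Ch.~III]{Ga}, so $\mK F=\nabla w$ is again characterized by \eqref{stokes}. The \emph{frozen problem} is
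\begin{equation}\label{frozen}
q_t+(\dot GG^{-1}y)\cdot\nabla q=A_0q+A_1\mK(Bq),\qquad y\in G(t)\HH,
\end{equation}
with $A_0,A_1,B$ evaluated at $\Phi_t(x)$.

\emph{The interior problem.} On $\R^d$, the operator $\mK$ has the symbol
$$k(\xi)F=-|\xi|^{-2}(\Pi_\xi F\xi)\otimes\xi,\qquad \Pi_\xi=I-|\xi|^{-2}\xi\otimes\xi .$$
The Fourier transform of $\tilde q(t,y)=q(t,G(t)y)$ therefore solves
\begin{equation}\label{amp}
\dot b=\big(A_0+A_1k(G(t)^{-T}\xi)B\big)b .
\end{equation}
Let $M(t,s,\xi)$ be the propagator of this ODE.

\emph{The wall problem.} Choose coordinates with $\HH=\{y_d>0\}$, $y=(y',y_d)$. By (S2) and $\det G=1$,
$$G(t)y=O(t)\,(y'+y_d\,\ell(t),\,y_d),$$
where $O(t)$ is a rotation and $\dot\ell$ is bounded. Pass to the frame rotating with $O(t)$, absorb the rotations into $A_1$ and $B$, and take the Fourier transform in $y'$. Then \eqref{frozen} becomes
\begin{equation}\label{wall}
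\dot b=\mA(t,\xi')b,\qquad \mA(t,\xi')=-iy_d\,\dot\ell(t)\cdot\xi'+A_0+A_1\mK(\xi')B,
\end{equation}
on $L^2(\R_+)$. Let $\mM(t,s,\xi')$ be its propagator. By scaling, its norm depends on $\xi'$ only through $\xi'/|\xi'|$.

\medskip
\noindent{\bf Condition (D).}
\begin{itemize}
\item[(D1)] There are $K,\gamma>0$ with $|M(t,s,\xi)|\le Ke^{-\gamma(t-s)}$ for all $x\in\bar\Omega$, $\xi\ne0$ and $s\le t$.
\item[(D2)] For each $x\in\partial\Omega$ there are $K_x,\gamma_x>0$ with $\|\mM(t,s,\xi')\|\le K_xe^{-\gamma_x(t-s)}$ for all $\xi'\neq0$ and $s\le t$.
\item[(D3)] $\mL$ has no eigenvalue with $\Rep\lambda\ge0$.
\end{itemize}
Given (D1), we call $\alpha$ \emph{admissible} if $0<\alpha\le\min(\beta,\frac14)$ and $\alpha\Lambda<\gamma$.

We need one fact about $\mK(\xi')$. Let $L^2_\delta=e^{-\delta y_d}L^2(\R_+)$, and define $H^1_{0,\delta}$ in the same way.

\begin{lemma}\label{halfline}
Let $\xi'$ range over a compact subset of $\R^{d-1}\setminus\{0\}$, and let $\delta\ge0$ be small. The solution map $F\mapsto(w,\pi)$ of the Fourier transformed problem \eqref{stokes} is bounded from $L^2_\delta$ to $H^1_{0,\delta}\times L^2_\delta$ and smooth in $\xi'$. Moreover $\|e^{\delta y_d}\mK(\xi')e^{-\delta y_d}-\mK(\xi')\|\le C\delta$.
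\end{lemma}

\begin{proof}
For $\xi'\ne0$ the transformed Stokes operator is an isomorphism from $H^1_0\times L^2$ to $H^{-1}\times L^2$. This follows from the coercivity of $|\xi'|^2-\partial_d^2$ and the inequality $\|\pi\|_{L^2}\le C(\|\pi\|_{H^{-1}}+\|\partial_d\pi\|_{H^{-1}})$. Conjugation by $e^{\delta y_d}$ replaces $\partial_d$ by $\partial_d-\delta$. The resulting operator is polynomial in $(\xi',\delta)$, so its inverse is smooth for small $\delta$.
\end{proof}

\section{Linearized stability}\label{s3}

\subsection{The high-frequency estimate}
The following estimate is the core of the paper. It is proved in Section \ref{s4}. The transporting field in it is not $\bar u$ but any nearby field, which is what prevents a loss of derivatives later.

\begin{prop}\label{key}
Assume (D1) and (D2), and let $\alpha$ be admissible. There are $\eps,\theta,C>0$ such that the following holds for every $T>0$. Let $u\in C([0,T];C^1(\bar\Omega))$ be tangent to $\partial\Omega$, with $\sup_t\|u-\bar u\|_{C^1}\le\eps$. Let $q,h$ be continuous on $[0,T]\times\bar\Omega$ and bounded in $C^\alpha(\bar\Omega)$, and suppose that
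\begin{equation}\label{transport}
q_t+u\cdot\nabla q=A_0q+A_1\mK(Bq)+h
\end{equation}
along the trajectories of $u$. Then
\begin{equation}\label{keyest}
\sup_{[0,T]}e^{\theta t}\|q\|_{C^\alpha}\le C\|q(0)\|_{C^\alpha}+C\sup_{[0,T]}e^{\theta t}\big(\|h\|_{C^\alpha}+\|q\|_{L^2}\big).
\end{equation}
\end{prop}

\begin{coro}\label{quasi}
Under the same assumptions, $S(t)$ is bounded on $X$, locally uniformly in $t$, and
\begin{equation}\label{LY}
\|S(t)U\|_X\le Ce^{-\theta t}\|U\|_X+C_t\|U\|_H .
\end{equation}
The essential spectral radius of $S(1)$ on $X$ is less than one. If (D3) also holds, then $\|S(t)\|_{X\to X}$ decays exponentially.
\end{coro}

\begin{proof}
Boundedness and \eqref{LY} are the linear cases of Lemma \ref{short} and Proposition \ref{damp}; see Remark \ref{linrem}. Hennion's theorem \cite{He} states that an inequality $\|T^nU\|_X\le Cr^n\|U\|_X+C_n\|U\|_H$, with $X\subset H$ compact, implies that $T$ has essential spectral radius at most $r$. This gives the second claim.

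Consequently, the spectral subspace of $S(1)$ for $\{|z|\ge1\}$ is finite-dimensional. It is invariant under $S(t)$, which acts on it continuously in $t$. If it is nontrivial, it contains an eigenvector of $\mL$ with $\Rep\lambda\ge0$. Under (D3), therefore, $S(1)$ has spectral radius less than one on $X$.
\end{proof}

\subsection{From linear or spectral stability to condition (D)}
For a function $\varphi$ on $[0,T]\times\Omega$, extended by zero, set
$$(J_r\varphi)(t,y)=r^{d/2}\varphi(t,\Phi_t(x)+ry).$$
This rescaling preserves $L^2$ norms.

\begin{lemma}\label{weak}
Let $x\in\Omega$ and $\HH=\R^d$, or let $x\in\partial\Omega$ and $\HH$ be the half-space. Let $U^r$ solve \eqref{lin} with source $h^r$, and suppose that the right side of \eqref{energy} stays bounded as $r\to0$. Along a subsequence, $J_rq^r$ converges weakly-$*$ in $L^\infty(0,T;L^2)$ to the solution of \eqref{frozen} whose initial value and source are the weak limits of $J_rq^r(0)$ and $J_rh^r$.
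\end{lemma}

\begin{proof}
Put $\mathsf q=J_rq^r$, $\mathsf v=r^{-1}J_rv^r$ and $a_r=r^{-1}\big(\bar u(\Phi_tx+ry)-\bar u(\Phi_tx)\big)$. Then $a_r\to\dot GG^{-1}y$ locally uniformly, and
\begin{align*}
\mathsf q_t+a_r\cdot\nabla\mathsf q&=A_0\mathsf q+A_1\nabla\mathsf v-r\mathsf v\cdot\nabla\bar Q+J_rh^r,\\
Rr^2(\mathsf v_t+a_r\cdot\nabla\mathsf v+\mathsf v\cdot\nabla\bar u)-\Delta\mathsf v+\nabla\pi&=\dv(B\mathsf q),
\end{align*}
with the coefficients evaluated at $\Phi_tx+ry$. By \eqref{energy}, $\mathsf q$, $\nabla\mathsf v$ and $r\mathsf v$ are bounded in $L^2$. Any weak limit of $r\mathsf v$ has zero gradient and lies in $L^2$, so it vanishes. The inertial term tends to zero in distributions. The weak limit of $\nabla\mathsf v$ is a trace-free gradient that vanishes outside $G(t)\HH$. By the second equation it equals $\mK(Bq)$, where $q$ is the limit of $\mathsf q$. The first equation then gives \eqref{frozen}. In the variable $G(t)^{-1}y$ this is a linear ODE in $L^2$, so its solution is unique.
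\end{proof}

\begin{prop}\label{toD}
\begin{itemize}
\item[(i)] If $S(t)$ is exponentially stable on $H$, then (D1)--(D3) hold.
\item[(ii)] If $u_b=0$, (D1) holds, and the spectrum of $\mL$ lies in $\{\Rep\lambda<0\}$, then (D2) and (D3) hold.
\end{itemize}
\end{prop}

\begin{proof}
In both cases (D3) is immediate.

(i) Let $\varphi\in C_c^\infty(\HH)$. Apply Lemma \ref{weak} with $J_rq^r(0)=\varphi$, $v^r(0)=0$ and $h^r=0$. By weak lower semicontinuity, the solution of \eqref{frozen} satisfies $\|q(t)\|_{L^2}\le Ke^{-\gamma t}\|\varphi\|_{L^2}$. The constants do not depend on $x$, so the same bound holds from any initial time. Plancherel's theorem and strong continuity in the frequency give (D2), and also (D1) for $x\in\Omega$. The latter extends to $\bar\Omega$ by continuity of \eqref{amp} in $x$.

(ii) Fix $x\in\partial\Omega$. Since the wall is at rest, $\mA=\mA(\xi')$ does not depend on $t$. Let $\mA_0(\xi')$ be the same operator on $L^2(\R)$, built with the whole-space operator $\mK_0(\xi')$. By (D1), $\|e^{t\mA_0}\|\le Ke^{-\gamma t}$.

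Let $E$ denote extension by zero from $\R_+$ to $\R$. The operator $D=E\mK(\xi')-\mK_0(\xi')E$ has finite rank. Indeed, on each half-line its values are gradients of solutions of the homogeneous Stokes ODE. Duhamel's formula gives
\begin{equation}\label{compact}
Ee^{t\mA}=e^{t\mA_0}E+N(t,\xi'),\qquad N(t,\xi')=\int_0^te^{(t-s)\mA_0}A_1DB\,e^{s\mA}\,ds .
\end{equation}
The two semigroups and their adjoints are strongly continuous in $(s,\xi')$, and $D$ is compact and norm continuous in $\xi'$. Hence $N(t,\xi')$ is compact and norm continuous in $\xi'$. In particular $e^{t\mA}$ is quasi-compact. By \cite[Thm.~V.3.7]{EN}, either it is exponentially stable, or $\mA$ has an isolated eigenvalue $\lambda$ of finite multiplicity with $\Rep\lambda\ge0$.

Suppose the second alternative holds at some $\xi'_0$. Let $h\in C_c^\infty(\HH)$, define $h^r$ by $J_rh^r=h$, and put $U^r=(\lambda-\mL)^{-1}(h^r,0)$. Apply Lemma \ref{weak} to $e^{\lambda t}U^r$. We obtain $q\in L^2(\HH)$ with
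$$(\lambda-\mA(D'))q=h,\qquad \|q\|_{L^2}\le C\|h\|_{L^2},$$
where $C$ does not depend on $h$. By duality, $\|\psi\|\le C\|(\lambda-\mA(D'))^*\psi\|$ whenever $\hat\psi=\varphi(\xi')\psi_0(y_d)$ with $\varphi\in C_c^\infty$ and $\psi_0\in C_c^\infty(\R_+)$. Letting $\varphi$ concentrate at $\xi_0'$, we find
$$\|\psi_0\|\le C\|(\lambda-\mA(\xi_0'))^*\psi_0\| .$$
Such $\psi_0$ form a core for $\mA(\xi_0')^*$. This contradicts the fact that $\bar\lambda$ is an eigenvalue of $\mA(\xi_0')^*$.

So $e^{t\mA(\xi_0')}$ is exponentially stable for each $\xi_0'$. By \eqref{compact}, there is a $t$ with $Ke^{-\gamma t}+\|N(t,\xi_0')\|<\frac12$. Then $\|e^{t\mA(\xi')}\|\le\frac12$ for $\xi'$ near $\xi_0'$. Compactness of the unit sphere gives (D2).
\end{proof}

\section{High-frequency estimates}\label{s4}

In this section we prove Proposition \ref{key}. We first show that the frozen problems have no nontrivial ancient solutions with bounded H\"older seminorm, and then argue by rescaling.

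\subsection{The Stokes problem with H\"older data}
If $\HH=\R^d$, let $\mZ$ be the class of $\psi$ with $\hat\psi\in C_c^\infty(\R^d\setminus\{0\})$. If $\HH$ is a half-space, let $\mZ$ be the class of $\psi$ whose transform in $y'$ belongs to $C_c^\infty(\R^{d-1}\setminus\{0\};L^2_\delta)$ for some $\delta>0$.

Suppose that $[F]_\alpha<\infty$ and that $F$ annihilates $\mZ$. Then $F$ is constant in the first case, and independent of $y'$ in the second. Indeed, $F$ is a polynomial of sublinear growth in the relevant variables.

\begin{lemma}\label{dual}
Let $(w,\pi)$ solve \eqref{stokes} in $\HH$, with $[F]_\alpha$, $[\nabla w]_\alpha$ and $[\pi]_\alpha$ finite. Then
\begin{equation}\label{pair}
\int\nabla w:\psi=\int F:\mK\psi\qquad\text{for all }\psi\in\mZ .
\end{equation}
If $\HH$ is a half-space and $F=F(y_d)$, then $\nabla w-k(e_d)F$ is constant. In both geometries, $F$ determines $\nabla w$ up to a constant.
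\end{lemma}

\begin{proof}
Write $\mK\psi=\nabla\phi$, with pressure $\varpi$. The functions $\phi,\nabla\phi,\varpi$ belong to $\mZ$, by Lemma \ref{halfline} in the half-space case. They therefore lie in $L^2$ with every polynomial weight. So we may test the equation for $w$ with $\phi$, and the equation for $\phi$ with $w$:
$$\int(\nabla w+F):\nabla\phi=0,\qquad \int(\nabla\phi+\psi):\nabla w=0 .$$
Subtracting gives \eqref{pair}.

If $F=F(y_d)$, then $\nabla w$ is independent of $y'$ by \eqref{pair}. The boundary condition and $\dv w=0$ give $w=w(y_d)$ and $w_d=0$. Then $\nabla\pi$ is invariant under tangential translations. Since $\pi$ grows sublinearly, $\pi=\pi(y_d)$. The tangential equations now say that $\partial_dw_i+F_{id}$ is constant for $i<d$, which is the second claim. The last claim follows by taking $F=0$.
\end{proof}

\subsection{Ancient solutions}
For $q$ with $[q]_\alpha<\infty$, we interpret $\mK(Bq)$ in \eqref{frozen} as a gradient $\nabla w$ as in Lemma \ref{dual}, normalized to vanish at $y=0$.

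\begin{prop}\label{liouville}
Assume (D1) and (D2), and let $\alpha\Lambda<\gamma$. Let $q$ be continuous and solve \eqref{frozen} along characteristics for $t\le0$. Suppose that $q(t,0)=0$ and that $[q(t)]_\alpha+[\mK(Bq(t))]_\alpha$ is bounded. Then $q=0$.
\end{prop}

\begin{proof}
\emph{The interior.} The function $\tilde q(s,y)=q(s,G(s)y)$ satisfies $[\tilde q(s)]_\alpha\le Ce^{\alpha\Lambda|s|}$. Let $\varphi,\varphi_1\in C_c^\infty(\R^d\setminus\{0\})$, with $\varphi_1=1$ on the support of $\varphi$. By \eqref{pair} and \eqref{amp}, the function $(\varphi M(0,s,\cdot))(D)\tilde q(s)$ does not depend on $s$. The kernel of $\varphi_1(D)$ has mean zero, so $\|\varphi_1(D)\tilde q(s)\|_{L^\infty}\le Ce^{\alpha\Lambda|s|}$. Lemma \ref{mult} now gives
$$\|\varphi(D)q(0)\|_{L^\infty}\le C(1+|s|)^{3d+1}e^{-\gamma|s|}e^{\alpha\Lambda|s|},$$
and the right side tends to zero as $s\to-\infty$. Hence $q(0)$ is constant, and so it is zero. The same argument applies at every earlier time.

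\emph{The wall.} We work in the rotating frame. Take $\varphi\in C_c^\infty(\R^{d-1}\setminus\{0\})$ and $\psi_0\in C_c^\infty(\R_+)$, and define a solution of the adjoint problem by
$$\hat\psi(s,\xi')=\varphi(\xi')\,\mM(0,s,\xi')^*\psi_0,\qquad s\le0 .$$
By Lemma \ref{halfline}, conjugation by $e^{\delta y_d}$ changes $\mA^*$ by a bounded operator of norm $O(\delta)$. So there is $\delta_0>0$ such that, for $0\le\delta\le\delta_0$ and $\xi'\in\operatorname{supp}\varphi$, the operator $\mM(t,s,\xi')^*$ has norm at most $K_xe^{-\gamma_x(t-s)/2}$ on $L^2_\delta$.

Each $\xi'$-derivative of $\mA^*$ is bounded from $L^2_\delta$ to $L^2_{\delta'}$ when $\delta'<\delta$. Differentiating by Duhamel's formula, and lowering $\delta$ slightly at each step, we obtain
$$\|\partial_{\xi'}^\kappa\hat\psi(s,\xi')\|_{L^2_{\delta_0/2}}\le C_\kappa(1+|s|)^{|\kappa|}e^{-\gamma_x|s|/2}.$$
Thus $\psi(s)\in\mZ$, and $\int(1+|y|)|\psi(s)|\,dy\to0$ as $s\to-\infty$.

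By \eqref{pair}, the integral $\int q(s)\cdot\overline{\psi(s)}\,dy$ does not depend on $s$. (Differentiate it in the variable $G(s)^{-1}y$.) Since $|q(s,y)|\le C|y|^\alpha$, it is zero. Hence $q(0)$ is independent of $y'$, and the same holds at every earlier time.

By Lemma \ref{dual}, for each fixed $y_d$ the function $q(\cdot,y_d)$ now solves \eqref{amp} with $\xi=e_d$. Here we use that $G(s)^{-T}e_d=O(s)e_d$. This solution is bounded on $(-\infty,0]$, so it vanishes by (D1).
\end{proof}

\subsection{Proof of Proposition \ref{key}}
It suffices to prove \eqref{keyest} with $\theta=0$. Indeed, $e^{\theta t}q$ solves \eqref{transport} with source $e^{\theta t}(h+\theta q)$, and the extra term can be absorbed when $\theta$ is small.

Suppose the estimate fails. Then there are solutions $q_n$ on intervals $[0,T_n]$ with
$$\sup_t\|q_n\|_{C^\alpha}=1,\qquad \|q_n(0)\|_{C^\alpha}+\sup_t\big(\|u_n-\bar u\|_{C^1}+\|h_n\|_{C^\alpha}+\|q_n\|_{L^2}\big)\to0 .$$
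Let $w_n=\mW(Bq_n)$, with pressure $\pi_n$. By \eqref{ell}, $\nabla w_n$ and $\pi_n$ are bounded in $C^\alpha$. By interpolation, $q_n$ and $\nabla w_n$ tend to zero uniformly. Hence there are $t_n,x_n,x_n'$ with
\begin{equation}\label{nontriv}
|q_n(t_n,x_n)-q_n(t_n,x_n')|\ge\tfrac12r_n^\alpha,\qquad r_n=|x_n-x_n'|\to0 .
\end{equation}
Integration along trajectories, \eqref{ell} and Gronwall's lemma show that $q_n\to0$ in $C^\alpha$ on bounded time intervals. Therefore $t_n\to\infty$.

Pass to a subsequence in which one of two cases holds. If $\operatorname{dist}(x_n,\partial\Omega)/r_n\to\infty$, put $\hat x_n=x_n$ and $\HH=\R^d$. If this ratio is bounded, let $\hat x_n$ be the boundary point nearest to $x_n$. We may assume $\hat x_n\to x$. In the second case, let $\HH$ be the half-space at $x$.

Let $\Phi^n_s$ be the flow of $u_n$ from time $t_n$ to time $t_n+s$, for $s\le0$, and put $p_n(s)=\Phi_s^n(\hat x_n)$. Then $\Phi_s^n\to\Phi_s$ in $C^1(\bar\Omega)$, locally uniformly in $s$. These flows are bi-Lipschitz and preserve $\partial\Omega$. So $r_n^{-1}(\Omega-p_n(s))$ converges locally to $G(s)\HH$.

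For a function $\varphi$, define
$$\varphi^\sharp(s,y)=r_n^{-\alpha}\Big(\varphi\big(t_n+s,\Phi^n_s(\hat x_n+r_ny)\big)-\varphi\big(t_n+s,p_n(s)\big)\Big).$$
The coefficients are in $C^\alpha$, the functions $q_n$ and $\nabla w_n$ tend to zero uniformly, and $h_n\to0$ in $C^\alpha$. Therefore
\begin{equation}\label{sharp}
\partial_sq_n^\sharp=A_0(p_n(s))\,q_n^\sharp+A_1(p_n(s))\,(\nabla w_n)^\sharp+o(1)
\end{equation}
locally uniformly. The functions $q_n^\sharp$ are locally equicontinuous. Along a subsequence they converge locally uniformly to a function $q(s,G(s)y)$, where $q(s,0)=0$ and $[q(s)]_\alpha\le1$.

It remains to identify the limit of $(\nabla w_n)^\sharp$. Fix $s$, write $p_n=p_n(s)$, and consider at time $t_n+s$ the functions
$$W_n(y)=r_n^{-1-\alpha}\big(w_n(p_n+r_ny)-w_n(p_n)-r_n\nabla w_n(p_n)y\big),\qquad
P_n(y)=r_n^{-\alpha}\big(\pi_n(p_n+r_ny)-\pi_n(p_n)\big).$$
The seminorms $[\nabla W_n]_\alpha$ and $[P_n]_\alpha$ are bounded. The pair $(W_n,P_n)$ solves the Stokes system with a stress that converges locally uniformly to $B(\Phi_sx)q(s)$.

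In the half-space case, $w_n$ vanishes on $\partial\Omega$, so $\nabla w_n(p_n)$ annihilates tangent vectors. On the rescaled boundary the normal component of $y$ is $O(r_n|y|^2)$. Hence $W_n=O(r_n^{1-\alpha}|y|^2)$ there.

Every subsequential limit of $(W_n,P_n)$ thus satisfies the hypotheses of Lemma \ref{dual} on $G(s)\HH$, with gradient vanishing at the origin. This gradient is unique, so the whole sequence $\nabla W_n$ converges to $\mK(Bq(s))$. By dominated convergence in the time integral of \eqref{sharp}, $q$ solves \eqref{frozen}. Proposition \ref{liouville} gives $q=0$.

On the other hand, $(x_n-\hat x_n)/r_n$ and $(x_n'-\hat x_n)/r_n$ are bounded. So \eqref{nontriv} shows that $q(0)$ is not constant. This contradiction completes the proof. \qed

\section{Non-linear stability}\label{s5}

We now state the general form of our result.

\begin{theo}\label{main}
Assume (S1), (S2), (D1) and (D2). Let $\alpha$ be admissible and $p>4d$.
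\begin{itemize}
\item[(i)] If (D3) holds, there are $\delta,C,\theta>0$ such that every solution with regular data and $\|U_0\|_X\le\delta$ is global and satisfies $\|U(t)\|_X\le Ce^{-\theta t}\|U_0\|_X$.
\item[(ii)] Suppose that $\mL$ has an eigenvalue with $\Rep\lambda>0$ and an eigenfunction in $X$. Then there are $U_*$ and $\delta_*>0$ with the following property. For all small $\eps>0$ the data $U_0=\eps U_*$ are regular, and the solution exists up to a time at which $\|U(t)\|_H\ge\delta_*$.
\end{itemize}
\end{theo}

Theorem \ref{t1} follows from part (i) and Proposition \ref{toD}(i). Theorem \ref{t2} follows from part (i), Proposition \ref{toD}(ii) and Proposition \ref{OBD1}.

\subsection{The damping estimate}
For a solution of \eqref{sys}, put
$$F=\Sigma(Q)-\Sigma(\bar Q),\qquad z=v-\mW F,\qquad n(t)=\|U(t)\|_X,\qquad l(t)=\|q(t)\|_{L^p}+\|v(t)\|_{W^{1,p}} .$$
Note that $l\le Cn$ as long as $n$ is small. If $R=0$, then $z=0$.

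\begin{lemma}\label{short}
There is $\eps_0>0$ such that, if $n\le\eps_0$ on $[0,T]$, then
\begin{equation}\label{zest}
\|z(t)\|_{W^{1,p}}+(t-s)^{1/4}\|z(t)\|_{C^{1,\alpha}}\le Cl(s)+C(t-s)^{1/2}\sup_{[s,t]}l
\end{equation}
for $0\le s<t\le\min(T,s+1)$. Moreover $n(t)\le Ce^{Ct}n(0)$ on $[0,T]$.
\end{lemma}

\begin{proof}
Write $g(Q,\nabla u)$ for the right side of the first equation in \eqref{sys}. Then
$$F_t+u\cdot\nabla F=F_1:=\Sigma'(Q)g(Q,\nabla u)-\Sigma'(\bar Q)g(\bar Q,\nabla\bar u)-v\cdot\nabla\Sigma(\bar Q),$$
and $\|F\|_{L^p}+\|F_1\|_{L^p}\le Cl$. For $\varphi\in L^{p'}_\sigma$ and $\phi=A^{-1}\varphi$ we have $\int\mW F\cdot\varphi=-\int F:\nabla\phi$. Since $u$ is solenoidal and tangent to the boundary,
$$\frac{d}{dt}\int\mW F\cdot\varphi=-\int F:(u\cdot\nabla)\nabla\phi-\int F_1:\nabla\phi .$$
By \eqref{ell} and duality, $\|\partial_t\mW F\|_{L^p}\le Cl$. For $R>0$,
$$z_t+R^{-1}Az=-\partial_t\mW F-\mathbb P(u\cdot\nabla v+v\cdot\nabla\bar u),$$
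and the right side is bounded by $Cl$ in $L^p$. Also $\|z(s)\|_{W^{1,p}}\le Cl(s)$. Duhamel's formula, analyticity and \eqref{dom} give \eqref{zest}.

Next,
\begin{equation}\label{qeq}
q_t+u\cdot\nabla q=g(Q,\nabla u)-g(\bar Q,\nabla\bar u)-v\cdot\nabla\bar Q .
\end{equation}
Because $g$ is affine in $\nabla u$, the right side is bounded in $C^\alpha$ by
$$C(\|q\|_{C^\alpha}+\|v\|_{C^{1,\alpha}})\le C(\|q\|_{C^\alpha}+\|z\|_{C^{1,\alpha}}).$$
By \eqref{zest}, $\int_s^t\|\nabla u\|_{L^\infty}\le C$. Integrating along trajectories and using \eqref{zest} again gives
$$\sup_{[s,t]}n\le Cn(s)+C(t-s)^{1/2}\sup_{[s,t]}n .$$
Iteration over short intervals of fixed length finishes the proof.
\end{proof}

\begin{prop}[Nonlinear damping]\label{damp}
Assume (D1) and (D2), and let $\alpha$ be admissible. There are $\eps_1,\theta,C>0$ such that, if $n\le\eps_1$ on $[0,T]$, then
\begin{equation}\label{dampest}
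\|U(T)\|_X\le Ce^{-\theta T}\|U(0)\|_X+C\sup_{0\le t\le T}e^{-\theta(T-t)}\|U(t)\|_H .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{short} we may assume $T\ge1$. Take $\theta$ from Proposition \ref{key}, and set
$$\mathsf N=\sup_{[1,T]}e^{\theta t}\big(\|q\|_{C^\alpha}+\|v\|_{C^{1,\alpha}}\big),\qquad \mathsf L=\sup_{[0,T]}e^{\theta t}l(t).$$
Taking $s=t-1$ in \eqref{zest}, we find for $1\le t\le T$ that
$$e^{\theta t}\|z(t)\|_{C^{1,\alpha}}\le C\mathsf L,\qquad \|v(t)\|_{C^{1,\alpha}}\le C\eps_1 .$$
So Proposition \ref{key} applies to $u$ on $[1,T]$. Equation \eqref{qeq} has the form \eqref{transport}, with
$$h=A_1\nabla z+A_1\mK(F-Bq)-v\cdot\nabla\bar Q+\big(g(Q,\nabla u)-g(\bar Q,\nabla\bar u)-A_0q-A_1\nabla v\big).$$
The second and fourth terms are quadratic, and $\|v\|_{C^\alpha}\le Cl$. Hence $e^{\theta t}\|h\|_{C^\alpha}\le C\mathsf L+C\eps_1\mathsf N$. From \eqref{keyest}, $v=z+\mW F$ and $n(1)\le Cn(0)$ we get
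$$\mathsf N\le C\big(n(0)+\mathsf L+\eps_1\mathsf N\big).$$
The embedding $C^\alpha\times C^{1,\alpha}\subset L^p\times W^{1,p}$ is compact. So for every $\eta>0$,
$$\mathsf L\le Cn(0)+\eta\mathsf N+C_\eta\sup_{[0,T]}e^{\theta t}\|U(t)\|_H .$$
Choosing $\eta$ and $\eps_1$ small gives \eqref{dampest}.
\end{proof}

\begin{remark}\label{linrem}\rm
Both proofs apply to \eqref{lin} without any smallness assumption. One takes $F=Bq$, transports by $\bar u$, and omits the quadratic terms. The estimates of Lemma \ref{short} also give existence in $X$. Given $v$, solve the first equation of \eqref{lin} for $q$, solve for $z$, and form $\mW(Bq)+z$. For short times this map is a contraction in the norm $\sup_t(\|v\|_{W^{1,p}}+t^{1/4}\|v\|_{C^{1,\alpha}})$. Finally, \eqref{dampest} and \eqref{energy} give \eqref{LY}.
\end{remark}

\subsection{Proof of the main result}
The nonlinear solution is close to the linear one only in the weak norm. By \eqref{dampest}, that is all we need.

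\begin{lemma}\label{tangent}
For all $T,\eta>0$ there is $\delta>0$ such that every solution with regular data and $\|U_0\|_X\le\delta$ exists on $[0,T]$, satisfies $n\le\eps_1$ there, and obeys
$$\sup_{[0,T]}\|U(t)-S(t)U_0\|_H\le\eta\|U_0\|_X .$$
\end{lemma}

\begin{proof}
Existence and the bound $n\le C_Tn(0)$ follow from Lemma \ref{short}, Proposition \ref{local} and continuity of $n$.

Suppose that the last inequality fails for solutions $U^j$ with $\delta_j=\|U^j_0\|_X\to0$. The functions $U^j/\delta_j$ are bounded in $L^\infty(0,T;X)$. By the equations, their time derivatives are bounded in $L^\infty$ with values in the dual of $W^{1,p'}\times W^{1,p'}_{0,\sigma}$. So a subsequence converges in $C([0,T];H)$ to some $V$, and the velocity gradients converge weakly.

Write $v\cdot\nabla q=\dv(q\otimes v)$. In the weak formulation, all nonlinear terms divided by $\delta_j$ are then $O(\delta_j)$. Hence $V$ solves \eqref{lin}, and $V(t)=S(t)V(0)$. But $S(t)U_0^j/\delta_j$ has the same limit in $C([0,T];H)$. This is a contradiction.
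\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Corollary \ref{quasi}, after decreasing $\theta$ we have $\|S(t)U_0\|_H\le Ce^{-\theta t}\|U_0\|_X$. Proposition \ref{damp} and Lemma \ref{tangent} give
$$\|U(T)\|_X\le C(e^{-\theta T}+\eta)\|U_0\|_X,$$
where $C$ does not depend on $T$ or $\eta$. Choose $T$ large, then $\eta$ small, then $\delta$ as in Lemma \ref{tangent}. This gives $\|U(T)\|_X\le\frac12\|U_0\|_X$. The state at time $T$ is again regular, so we can iterate. Lemma \ref{short} covers the intermediate times.

(ii) Let $P$ be the spectral projection of $S(1)$ on $X$ for $\{|z|>1\}$. It is real, nonzero and of finite rank. There is $\omega>0$ such that, for $0\le s\le t$,
$$\|S(s)PU\|_X\le Ce^{-\omega(t-s)}\|S(t)PU\|_X,\qquad \|S(t)(1-P)\|_{X\to X}\le Ce^{\omega t/2}.$$
In particular $\|PU\|_X\le C\|S(t)U\|_X$ for all $t\ge0$. By \eqref{LY}, for every $\eta'>0$,
\begin{equation}\label{Pweak}
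\|PU\|_X\le\eta'\|U\|_X+C_{\eta'}\|U\|_H .
\end{equation}
Every element of $X$ is an $H$-limit of smooth elements that are bounded in $X$. So \eqref{Pweak} provides a smooth real $U_*$ with $PU_*\ne0$.

Consider the cone $\mathcal C_\kappa=\{U:\|U\|_X\le\kappa\|PU\|_X\}$. Let $U_0\in\mathcal C_\kappa$ be small, and put $y=\|S(T)PU_0\|_X$, so that $y\ge ce^{\omega T}\|PU_0\|_X$. Proposition \ref{damp} and Lemma \ref{tangent} with $\eta\le1$ give
$$\|U(T)\|_X\le C_1y+C\kappa e^{\omega T/2}\|PU_0\|_X,$$
where $C_1$ and $C$ do not depend on $\kappa$ or $T$. Fix $\kappa\ge4C_1$ with $U_*\in\mathcal C_\kappa$. Then fix $T$ so large that $\|U(T)\|_X\le2C_1y$ and $y\ge4\|PU_0\|_X$.

Apply \eqref{Pweak} to $U(T)-S(T)U_0$, whose $X$-norm is at most $C_T\|U_0\|_X$. Choosing $\eta'$, then $\eta$, then $\delta$ small, we obtain $\|PU(T)\|_X\ge y/2$ whenever $\|U_0\|_X\le\delta$. Thus $U(T)\in\mathcal C_\kappa$ and $\|PU(T)\|_X\ge2\|PU_0\|_X$.

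Starting from $\eps U_*$, we iterate until $\|U(jT)\|_X>\delta$, which must happen. At that time $U(jT)\in\mathcal C_\kappa$. On this cone, \eqref{Pweak} with $\eta'=1/(2\kappa)$ gives $\|U\|_H\ge c\|U\|_X$. So $\|U(jT)\|_H\ge c\delta$.
\end{proof}

\appendix

\section{A multiplier estimate}\label{sA}

The proof below uses a slowly varying metric in the sense of H\"ormander \cite[\S1.4]{Hor}. The metric is adapted to the entire history of the deformation. Although it resolves exponentially small scales, its total volume is only polynomial in time.

\begin{lemma}\label{mult}
Assume (D1), and let $\varphi\in C_c^\infty(\R^d\setminus\{0\})$. Then
$$\|\mathcal F^{-1}\big(\varphi\,M(0,-t,\cdot)\big)\|_{L^1}\le C(1+t)^{3d+1}e^{-\gamma t},\qquad t\ge0 .$$
\end{lemma}

\begin{proof}
Let $E(s)=G(s)^{-T}$, $m=\lceil t\rceil$, and $E_j=E(-j)$ for $0\le j\le m$. For $\xi\neq0$, define the quadratic form
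$$\mathfrak g_\xi(\zeta)=\sum_{j=0}^m\frac{|E_j\zeta|^2}{|E_j\xi|^2},$$
and put $d\nu(\xi)=(\det\mathfrak g_\xi)^{1/2}d\xi$. If $\mathfrak g_\eta(\xi-\eta)\le\frac14$, then $\frac12\le|E_j\xi|/|E_j\eta|\le\frac32$ for all $j$. Hence
\begin{equation}\label{slow}
\tfrac49\,\mathfrak g_\eta\le\mathfrak g_\xi\le4\,\mathfrak g_\eta .
\end{equation}
By a \emph{unit derivative of order $i$} at $\xi$ we mean $\partial_{\zeta_1}\cdots\partial_{\zeta_i}$ with $\mathfrak g_\xi(\zeta_1),\dots,\mathfrak g_\xi(\zeta_i)\le1$. No constant below depends on $t$.

\emph{Step 1: derivatives.} For $s\in[-t,0]$, choose $j$ with $|s+j|\le1$. Then
$$\frac{|E(s)\zeta|}{|E(s)\xi|}\le e^{2\Lambda}\frac{|E_j\zeta|}{|E_j\xi|}\le e^{2\Lambda}\mathfrak g_\xi(\zeta)^{1/2}.$$
The symbol $k$ is smooth and homogeneous of degree zero. So the unit derivatives of $k(E(s)\xi)$ of each order are bounded. The same is true of $\varphi$, because $E_0=I$.

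By Duhamel's formula, a derivative of $M(0,-t,\xi)$ of order $i$ is a finite sum of iterated time integrals, each at most $i$-fold. Each integrand is a product of derivatives of the coefficient in \eqref{amp} and of propagators over intervals that partition $[-t,0]$. By (D1), the unit derivatives of order $i$ are therefore bounded by $C_i(1+t)^ie^{-\gamma t}$.

\emph{Step 2: localization.} Let $\chi\ge0$ be smooth, equal to $1$ near $0$, and zero on $[\frac14,\infty)$. Set
$$\chi_\eta(\xi)=\chi\big(\mathfrak g_\eta(\xi-\eta)\big),\qquad \Theta(\xi)=\int\chi_\eta(\xi)\,d\nu(\eta).$$
By \eqref{slow}, $\Theta\ge c>0$, and the unit derivatives of $\Theta$ are bounded. We have
$$\varphi M=\int\frac{\chi_\eta\,\varphi M}{\Theta}\,d\nu(\eta).$$
Only $\eta$ in a fixed annulus $\mathcal R\subset\R^d\setminus\{0\}$ contribute.

Make the affine change of variables that sends $\{\mathfrak g_\eta(\xi-\eta)\le1\}$ to the unit ball. By Step 1 and \eqref{slow}, the integrand becomes a function supported in that ball, with $C^{d+1}$ norm at most $C(1+t)^{d+1}e^{-\gamma t}$. This also bounds the $L^1$ norm of its inverse Fourier transform, which is invariant under affine changes of variables. Hence
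$$\|\mathcal F^{-1}(\varphi M)\|_{L^1}\le C(1+t)^{d+1}e^{-\gamma t}\,\nu(\mathcal R).$$

\emph{Step 3: volume.} Let $e_1,\dots,e_{d(m+1)}$ be the rows of the matrices $E_j$. If $e_i$ is a row of $E_j$, put $\rho_i(\xi)=|E_j\xi|$. Then $\mathfrak g_\xi(\zeta)=\sum_i(e_i\cdot\zeta)^2/\rho_i(\xi)^2$. The Cauchy--Binet formula gives
$$(\det\mathfrak g_\xi)^{1/2}\le\sum_{|I|=d}|\det(e_i)_{i\in I}|\prod_{i\in I}\rho_i(\xi)^{-1}.$$
On $\mathcal R$ we have $\rho_i\ge\max(|e_i\cdot\xi|,ce^{-\Lambda m})$ and $|e_i\cdot\xi|\le Ce^{\Lambda m}$. In each nonzero term, use the numbers $e_i\cdot\xi$, $i\in I$, as coordinates. The integral of that term over $\mathcal R$ is at most
$$\Big(\int_{|\sigma|\le Ce^{\Lambda m}}\frac{d\sigma}{\max(|\sigma|,ce^{-\Lambda m})}\Big)^d\le C(1+m)^d .$$
There are at most $C(1+m)^d$ terms. So $\nu(\mathcal R)\le C(1+t)^{2d}$, and the lemma follows.
\end{proof}

\section{The Oldroyd-B fluid}\label{sB}

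For \eqref{OB}, the interior condition holds for every steady flow, because the steady conformation tensor itself limits the stretching rate.

\begin{prop}\label{OBD1}
Let $\bar Q$ be positive definite on $\bar\Omega$, with $\bar Q\le m_0I$ for some $m_0\ge1$. Then (D1) holds for every $\gamma<\gamma_0:=1/(m_0\tau)$.
\end{prop}

\begin{proof}
Along a trajectory, write $L=\nabla\bar u$, and let $\dot\xi=-L^T\xi$. By \eqref{OB}, the quantity $\rho=\xi\cdot\bar Q\xi$ satisfies
$$\dot\rho=-\tau^{-1}(\rho-|\xi|^2)\ge-2\kappa\rho,\qquad 2\kappa:=\tau^{-1}-\gamma_0 .$$
Let $G(t,s)=G(t)G(s)^{-1}$, so that $\xi(s)=G(t,s)^T\xi(t)$. Since $\rho$ is comparable to $|\xi|^2$, for $s\le t$ we get
\begin{equation}\label{stretch}
|\xi(s)|\le Ce^{\kappa(t-s)}|\xi(t)|,\qquad |G(t,s)|\le Ce^{\kappa(t-s)} .
\end{equation}
Equation \eqref{amp} reads
$$\dot b=Lb+bL^T-\tau^{-1}b+\Gamma\bar Q+\bar Q\Gamma^T,\qquad \Gamma=-\mu|\xi|^{-2}(\Pi_\xi b\xi)\otimes\xi .$$
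Put $a=b\xi$ and $\sigma=\mu\rho/|\xi|^2$, so that $0\le\sigma\le C$. Since $\Gamma^T\xi=0$,
$$\frac{d}{dt}(\xi\cdot a)=-\tau^{-1}\xi\cdot a,\qquad \dot a=(L-\tau^{-1}-\sigma)a+\sigma\,\frac{\xi\cdot a}{|\xi|^2}\,\xi .$$
We solve these two equations and then the equation for $b$, using Duhamel's formula and \eqref{stretch} each time. This gives
$$\frac{|\xi\cdot a|}{|\xi|^2}\le Ce^{-\gamma_0t}|b(0)|,\qquad \frac{|a|}{|\xi|}\le C(1+t)e^{-\gamma_0t}|b(0)|,\qquad |b|\le C(1+t)^2e^{-\gamma_0t}|b(0)| .$$
The last step uses $|\Gamma|\le\mu|a|/|\xi|$. The constants do not depend on the trajectory.
\end{proof}

\begin{remark}\rm
For \eqref{OB}, the frozen velocity gradient $\nabla w=\mK(\mu q)$ satisfies $\mu\int\nabla w:q=-\|\nabla w\|_{L^2}^2$. Solutions of \eqref{frozen} therefore obey
$$\tfrac12\tfrac{d}{dt}\|q\|_{L^2}^2\le\Big(|\nabla\bar u+\nabla\bar u^T|+\tfrac\mu2|\bar Q-I|^2-\tau^{-1}\Big)\|q\|_{L^2}^2,$$
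with operator norms of matrices. If the bracket is negative on $\partial\Omega$, then (D2) holds, for resting or sliding walls. Theorem \ref{main} then reduces stability to the location of eigenvalues, however strong the flow is in the interior.
\end{remark}

\end{document}
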